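# Lower Bounds for Garbled Gates with Unrestricted Evaluators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest known garbled AND gates built from a hash function have about $2\lambda$ bits when the wire labels are independent, and about $3\lambda/2$ bits with free-XOR labels. Matching lower bounds are known only for restricted schemes. The most general of them requires the evaluator to query the oracle non-adaptively and to know which of its queries would be made on other inputs. We remove both restrictions for independent labels: every scheme with $\lambda$-bit security in the random oracle model needs $(2-o(1))\lambda$ bits for AND and $(1-o(1))\lambda$ bits for XOR. Both bounds are tight. For free-XOR labels we prove $(4/3-o(1))\lambda$ for every evaluator. We also prove the tight bound $(3/2-o(1))\lambda$ for a class of evaluators that contains all non-adaptive ones, with no assumption about shared queries.

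## I. Introduction

Garbled circuits [1] are a basic tool of secure computation. A garbler assigns two secret labels to each wire and publishes a string for each gate. An evaluator who holds one label for each input wire uses this string to compute the corresponding output label. It should learn neither the bits that its labels represent nor the other output label. The gate strings make up most of the communication, so their length matters.

This length has been reduced several times. Row reduction [2] lowered it from $4\lambda$ to $3\lambda$ bits, and Pinkas et al. [3] reached $2\lambda$. With independent labels, Gueron et al. [4] use $2\lambda+O(1)$ bits for AND and $\lambda+O(1)$ bits for XOR. In the free-XOR technique [5], the two labels of every wire differ by the same secret string, and XOR gates cost nothing. In that setting an AND gate takes $2\lambda$ bits with half gates [6], and $3\lambda/2+O(1)$ bits with the scheme of Rosulek and Roy [7].

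Lower bounds have depended on the form of the scheme. Zahur, Rosulek and Evans [6] proved $2\lambda$ for a class of linear schemes, and the scheme of [7] then beat this bound by leaving the class. Xu, Hu and Xu [8] proved $3\lambda/2$ in a bitwise model. The closest work to ours is that of Januzelli, Rosulek and Roy [9], who allow arbitrary local computation. They prove $2\lambda$ for AND and $\lambda$ for XOR with independent labels, and $3\lambda/2$ for AND with free-XOR labels. They assume that the evaluator is *non-adaptive*. They also assume that it is *coordinated*, which means that it knows which of its queries are made on which other inputs.

**Example 1.** An evaluator with labels $A,B$ hashes $A$ and may add a ciphertext from the gate, obtaining a string $z$. It then hashes $z$, $z+A$, $z+B$ and $z+A+B$. These queries are adaptive. Which of them are also made on other inputs depends on what the garbler secretly put in the ciphertext, so they need not be coordinated either. ∎

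Our main observation is that agreement between two evaluations can be measured by counting labels, without knowing how the evaluator uses the oracle. Privacy and authenticity force almost all replacements of one input label to change the output. This is a statement about exponentially many oracle values, but we show that a small number of queries certifies it. For a fixed gate string, a certified agreement has probability about $2^{-\lambda}$. Each independent agreement therefore costs $\lambda$ bits.

We use the following symbols.

| Symbol | Meaning |
|---|---|
| $\lambda$ | security parameter |
| $\Gamma,\ \ell$ | the gate string and its length |
| $q$ | bound on the number of queries of the garbler and of the evaluator |
| $y_x$ | the labels held by the evaluator on input $x$ |
| $T(y)$ | the query–answer pairs of the evaluation on $(\Gamma,y)$ |
| $\theta,\ \zeta$ | a constant $0<\theta<1$, and $\zeta=2^{-\theta\lambda}$ |

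Section II gives the model and the certificates. Section III settles the case of independent labels. Section IV shows how two algorithms can cover their common queries with little advice. Section V uses this to treat free-XOR labels, and Section VI states what remains open.

## II. Basic Properties of Garbled Gates

### A. The Model

All asymptotics are for $\lambda\to\infty$, and logarithms are to base 2. A number or set is *small* if its size is $2^{o(\lambda)}$, and a string is *short* if it has $o(\lambda)$ bits. We write *whp* for "with probability $1-o(1)$". Strings are added bitwise modulo 2.

The oracle $O$ is a uniformly random function from a finite set of *points* to $\{0,1\}$. Longer answers are obtained by several queries. We identify $O$ with its set of query–answer pairs. The *transcript* of an algorithm is the set of pairs that it queries. Only queries are counted, and local computation is free.

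Fix a function $\varphi:\{0,1\}^n\to\{0,1\}$ that depends on all its inputs. The input labels $L=(L_{i,b})$ are independent of $O$, and we consider two distributions.

- *Independent labels:* the $2n$ labels are independent uniform strings.
- *Free-XOR labels:* $\varphi$ is the two-input AND, $L_{1,b}=A+b\Delta$ and $L_{2,b}=B+b\Delta$, where $A,B,\Delta$ are independent and uniform in $\{0,1\}^\lambda$.

The garbler is a randomized oracle algorithm. Given $L$, it outputs $\Gamma\in\{0,1\}^\ell$ and output labels $C_0,C_1$, with $C_1=C_0+\Delta$ in the free-XOR case. The evaluator is a deterministic oracle algorithm $\mathrm{Ev}(\Gamma,y)$. Each makes at most $q$ queries, where $q$ is small.

We call an input $x\in\{0,1\}^n$ a *row*. Row $x$ holds $\Gamma$ and $y_x=(L_{i,x_i})_i$. The usual color bits fit this model at a cost of $O(\log\lambda)$ bits, since $\Gamma$ can name a random position at which the two labels of a wire differ.

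The scheme is *secure* if the following hold for every constant $\theta<1$ and all adversaries that make at most $2^{\theta\lambda}$ queries.

1. *Correctness.* Whp, $\mathrm{Ev}(\Gamma,y_x)=C_{\varphi(x)}$ for all $x$.
2. *Privacy.* For all $x,x'$, the adversary distinguishes $(\Gamma,y_x)$ from $(\Gamma,y_{x'})$ with advantage $o(1)$.
3. *Authenticity.* Given $(\Gamma,y_x)$, the adversary outputs a list of at most $2^{\theta\lambda}$ guesses. The list contains $C_{1-\varphi(x)}$ with probability $o(1)$.

Conditions 2 and 3 are single-gate versions of obliviousness and authenticity [10] at the $\lambda$-bit level. With free-XOR labels, condition 3 says that no row can list $\Delta$. Since $\theta$ is arbitrary, the conditions also cover $2^{\theta\lambda+o(\lambda)}$ queries and guesses. From now on the scheme is secure, $\theta<1$ is fixed, and $\zeta=2^{-\theta\lambda}$.

An *experiment* draws the labels, runs the garbler, evaluates all rows, and may then continue with a small number of further queries. We write $W$ for its transcript and $M$ for a small bound on $|W|$. Given the whole run of an experiment, $O$ is uniform subject to $O\supseteq W$.

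### B. Lines and Readings

With independent labels, a *line* is the set of label vectors obtained by varying one coordinate. The *reading* on a line is the function $g(y)=\mathrm{Ev}(\Gamma,y)$.

With free-XOR labels, a line is a translate of $\{(t,0)\}$, $\{(0,t)\}$ or $\{(t,t)\}$, where $t$ ranges over $\{0,1\}^\lambda$. Let $m(y)$ be the first coordinate of $y$ that varies along the line. There are now two readings:
$$g_0(y)=\mathrm{Ev}(\Gamma,y),\qquad g_1(y)=\mathrm{Ev}(\Gamma,y)+m(y).$$
Any two rows lie on a line, and their values of $m$ differ by $\Delta$. Whp they agree on $g_1$ if one of them is the row $11$, and on $g_0$ otherwise. We call this their *common reading*.

**Lemma 1.** *Fix a row $x$, a direction and a reading $g$. An adversary is given $\Gamma$ and the line through $y_x$ in this direction. With $2^{\theta\lambda+o(\lambda)}$ queries and guesses, it lists $g(y_x)$ with probability $o(1)$.*

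*Proof.* Row $x$ can run the adversary and check whether it succeeds. By privacy, it is therefore enough to prove the claim for one row of our choice. Let $x'$ be the other row on the line. It knows the line, so it can run the adversary too.

With independent labels, choose $x$ with $\varphi(x')\ne\varphi(x)$. A successful list then contains the output label that $x'$ must not learn.

With free-XOR labels, choose $x$ so that the common reading of $x$ and $x'$ is the other reading $g'$. Then $x'$ knows $g'(y_x)$, and
$$g(y_x)+g'(y_x)+m(y_{x'})=\Delta .$$
So a successful list gives $x'$ a list that contains $\Delta$. ∎

Fix $\Gamma$, a line, a reading $g$ and a value $v$. For any oracle $O'$, let $\rho(O')$ be the fraction of $y$ on the line for which $g(y)=v$ under $O'$. Apply Lemma 1 to the adversary that evaluates $g$ at $\lceil1/\zeta\rceil$ random elements of the line. For a line through $y_x$ and the value $v=g(y_x)$, this gives
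$$\rho(O)\le\zeta\quad\text{whp}.\tag{1}$$

### C. Certificates

A set $S$ of query–answer pairs is a *certificate* for $\Gamma$, the line, $g$ and $v$ if
$$\Pr[\rho(O')\le2\zeta\mid O'\supseteq S]\ge\tfrac12 ,$$
where $O'$ is uniform.

In the next proof, every unsuccessful round finds a new query of the experiment. This way of measuring progress is familiar from attacks on perfectly correct key agreement [11].

**Lemma 2.** *Consider an experiment, a line through $y_x$, the value $v=g(y_x)$, and a set $S_0\subseteq W$ determined by the experiment. There is a deterministic algorithm with a small number of queries that, given $\Gamma$, the line, $v$ and $S_0$, whp finds a certificate $S$ with $S_0\subseteq S\subseteq O$.*

*Proof.* The algorithm works for at most $M$ rounds and stops if its current set $S_j$ is a certificate. Otherwise it considers the following random set $X$. Draw a uniform $O'\supseteq S_j$. If $\rho(O')>2\zeta$, draw a uniform $y$ on the line with $g(y)=v$ under $O'$, and let $X$ be the set of points queried in that evaluation. If not, let $X$ be empty.

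The algorithm queries $O$ at every point that lies in $X$ with probability at least $1/(5M)$. There are at most $5Mq$ such points. Adding these pairs gives $S_{j+1}$.

Given the run of the experiment, the probabilities $\Pr[\rho(O')>\zeta\mid O'\supseteq W\cup S_j]$ form a martingale. By (1) and the maximal inequality, whp they all stay below $1/10$. Assume this, and suppose that $S_j$ is not a certificate.

Overwrite a uniform $O'\supseteq S_j$ by $W$, and call the result $O''$. It is uniform subject to containing $W\cup S_j$. With probability at least $1/2-1/10$, we have both $\rho(O')>2\zeta$ and $\rho(O'')\le\zeta$. In that case at least half of the evaluations that give $v$ under $O'$ query a point of $W\setminus S_j$.

Thus $X$ meets $W\setminus S_j$ with probability at least $1/5$, and the round queries a new point of $W$. A set $S_j\supseteq W$ is a certificate under our assumption, so $M$ rounds suffice. ∎

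The next lemma concerns a fixed string $\Gamma$ and does not involve the garbler.

**Lemma 3.** *Fix $\Gamma$, a line, $g$, $v$, and sets $F\subseteq P$ of query–answer pairs. Let $O\supseteq P$ be uniform, let $y$ be independent and uniform on the line, and let $S$ be the transcript of a deterministic algorithm run on $y$. Then the probability that*
$$g(y)=v,\qquad T(y)\cap P\subseteq F,\qquad S\supseteq F\cup T(y),\qquad S\text{ is a certificate}$$
*is at most $4\zeta$.*

*Proof.* Call $y$ *good* for an oracle if its evaluation gives $g(y)=v$ and queries no point of $P\setminus F$. Let $\rho^*$ be the fraction of good $y$. Then $\rho^*\le\rho$, and $\rho^*$ does not depend on the answers at the points of $P\setminus F$.

The event in the lemma is determined by $(y,S)$. Given $(y,S)$, the oracle is uniform subject to containing $P\cup S$. On the event we have $P\setminus S\subseteq P\setminus F$, and hence
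$$\Pr[\rho^*\le2\zeta\mid y,S]=\Pr[\rho^*(O')\le2\zeta\mid O'\supseteq S]\ge\tfrac12 .$$
So the event has probability at most $2\Pr[y\text{ is good and }\rho^*\le2\zeta]\le4\zeta$. ∎

## III. Lower Bounds for Independent Labels

**Theorem 4.** *Let the labels be independent. Suppose that the rows $x_0,\dots,x_m$ have the same value of $\varphi$, and that each $x_k$ with $k\ge1$ uses a label used by none of $x_0,\dots,x_{k-1}$. Then every secure scheme has $\ell\ge(m-o(1))\lambda$.*

*Proof.* Let $v=\mathrm{Ev}(\Gamma,y_{x_0})$ and $S_0=T(y_{x_0})$. For $k=1,\dots,m$, take the line through $y_{x_k}$ along which its new label varies. Run the algorithm of Lemma 2 for this line and the value $v$, starting from $S_{k-1}\cup T(y_{x_k})$, and call the result $S_k$. Here the earlier steps count as part of the experiment.

Let $\mathcal E(\Gamma)$ be the event that, for every $k\ge1$, row $x_k$ outputs $v$ and $S_k$ is a certificate. By correctness and Lemma 2, the garbler's string satisfies $\mathcal E(\Gamma)$ whp.

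Now fix any string $\Gamma$, and run the same procedure with uniform labels and a uniform oracle. The set $S_{k-1}$ is the transcript of a computation that does not read the new label of $x_k$. Condition on $S_{k-1}$ and on all the other labels. Then $y_{x_k}$ is uniform on its line, and $O$ is independent of it and uniform subject to containing $S_{k-1}$. By Lemma 3 with $F=P=S_{k-1}$, step $k$ succeeds with probability at most $4\zeta$.

Therefore $\Pr[\mathcal E(\Gamma)]\le(4\zeta)^m$ for each fixed $\Gamma$. The union bound gives
$$1-o(1)\le2^\ell(4\zeta)^m ,$$
so $\ell\ge m\theta\lambda-O(1)$. This holds for every $\theta<1$. ∎

**Corollary 5.** *With independent labels and fixed $n\ge2$, the $n$-input AND needs $(n-o(1))\lambda$ bits, and the $n$-input XOR needs $(n-1-o(1))\lambda$ bits.*

*Proof.* Let $e_1,\dots,e_n$ be the unit vectors. For AND, take the rows $0,e_1,\dots,e_n$. For XOR, take the rows $0,e_1+e_2,\dots,e_1+e_n$. ∎

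Together with the constructions of [4], this shows that the optimal lengths of the two-input gates are $(2+o(1))\lambda$ for AND and $(1+o(1))\lambda$ for XOR.

## IV. Covering the Common Queries

With free-XOR labels, two rows determine all the labels, so the preceding argument counts only one agreement. To go further we need to control the queries that rows share. The following lemma takes the place of coordination. It uses the heavy-query learner of Impagliazzo and Rudich [12] and of Barak and Mahmoody [13]. The additional task is to bound the advice needed when the two algorithms start from correlated strings.

**Lemma 6.** *Suppose that an experiment produces strings $\alpha,\beta$ of fixed lengths $O(\lambda)$. It then runs a fixed deterministic algorithm on each of them, with transcripts $U$ and $V$. The experiment can be continued to produce a short string $\pi$ and a small set $F\subseteq O$ such that:*

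1. *whp, $U\cap V\subseteq F$;*
2. *$F$ is the transcript of a fixed algorithm run on $(U,\pi)$, and also of one run on $(V,\pi)$.*

*Proof.* Let $u_1,u_2,\dots$ be the distinct queries of the experiment, in order. Put $\mu=\log(M+1)$ and $b=\lceil\sqrt{\lambda\mu}\rceil$, so that $\mu=o(b)$ and $b=o(\lambda)$.

*1) Construction.* We build a record $R$, which includes a set $F$ of pairs. Both are initially empty. We alternate two phases.

- *Learning.* While some point outside $F$ has conditional probability at least $2^{-b}$ of lying in $W$, given the current record, query the first such point and record the pair. There is a total budget of $\lambda M^22^b$ queries.
- *Hint.* If the budget is exhausted or $U\cap V\subseteq F$, record a stop symbol. Otherwise record $(s,u_s)$, for the least $s$ with $u_s$ in $(U\cap V)\setminus F$.

Let $k$ be the number of hints. Let $\pi$ list, for each hint, the index $s$ and the positions of $u_s$ in $U$ and in $V$. Then property 2 holds, and
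$$H(\pi)\le3\mu(\mathbb Ek+1).$$
The indices of the hints increase, because the learning phase after a hint queries its point unless the budget runs out.

Each learning query lies in $W$ with conditional probability at least $2^{-b}$. The expected number of learning queries is therefore at most $M2^b$, and the budget is exhausted with probability at most $1/(\lambda M)$. This gives property 1, and also $\mathbb E|(U\cap V)\setminus F|\le1$. It remains to bound $k$.

*2) Counting the hints.* Put $\kappa=H(\pi)+|\alpha|+|\beta|$. Let $p_j$ be the $j$-th learning query, $a_j$ its answer, and $R_j$ the record just before it. Put $\xi_j=\mathbb E[(-1)^{a_j}\mid R_j]$. All terms that refer to a query that is not made are zero.

A bit with bias $\xi$ has entropy at least $1-\xi^2$, and each hint has conditional probability less than $2^{-b}$. The chain rule gives
$$H(R)\ge b\,\mathbb Ek+\mathbb E|F|-\sum_j\mathbb E\xi_j^2 .$$

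The triple $(\alpha,U,R)$ can be decoded from $\alpha$, $\pi$ and one bit for each point of $U\cup F$. Its entropy is thus at most $\kappa+\mathbb E|U\cup F|$, and the same holds for $(\beta,V,R)$ with $V\cup F$. Their joint entropy is at least $\mathbb E|U\cup V\cup F|$, because a uniform oracle contains a given set of $t$ pairs with probability $2^{-t}$. By submodularity of entropy, $H(R)\le2\kappa+\mathbb E|F|+1$. Hence
$$b\,\mathbb Ek\le2\kappa+1+\sum_j\mathbb E\xi_j^2.\tag{2}$$

*3) Bounding the biases.* Let $Z$ be one of $\pi$, $(\pi,\alpha,U)$, $(\pi,\beta,V)$ and $(\pi,\alpha,\beta,U,V)$. Let $Q$ be $\emptyset$, $U$, $V$ or $U\cup V$, respectively.

Compare the law of the oracle and of all the coins given $Z$ with their law given only that $O$ contains the corresponding set $Q$. The first is a conditioning of the second, so the average relative entropy is
$$H(Z)-\mathbb E|Q|\le\kappa .$$
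Under the second law, the answers outside $Q$ are independent uniform bits, also independent of the coins.

Consider a reader that knows $Z$ and reconstructs $R$, possibly looking at the coins and making other queries. Let $\mathcal A_j$ be an event that it can decide just before the $j$-th learning query, and on which $p_j$ is outside $Q$ and has not yet been read. The chain rule for relative entropy, Pinsker's inequality and Jensen's inequality give
$$\sum_j\mathbb E\Big[\big(\mathbb E[(-1)^{a_j}\mathbf 1_{\mathcal A_j}\mid R_j]\big)^2\Big]\le(2\ln2)\,\kappa.\tag{3}$$

We use two readers. The first works for the last three choices of $Z$. It takes the hints from $U$ or $V$ and makes only the learning queries. So (3) holds for $\mathcal A_j=\{p_j\notin Q\}$.

The second works for all four choices. It looks at the coins, and obtains a hint with index $s$ by running the experiment through its first $s-1$ queries. Call $p_j$ *early* if it is one of $u_1,\dots,u_{s-1}$, where $s$ is the index of the latest hint. Otherwise, or if there has been no hint, call it *late*. A late point has not yet been read. So (3) holds for $\mathcal A_j=\{p_j\text{ late},\ p_j\notin Q\}$.

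An early $p_j$ is not in $U\cap V$, since all such points are already in $F$. Therefore
$$1=\mathbf 1[p_j\text{ late}]+\sum_{Q\in\{U,\,V,\,U\cup V\}}\pm\big(\mathbf 1[p_j\notin Q]-\mathbf 1[p_j\text{ late},\ p_j\notin Q]\big),$$
with signs $+,+,-$. This writes $\xi_j$ as a signed sum of seven terms, each covered by (3). By the Cauchy–Schwarz inequality,
$$\sum_j\mathbb E\xi_j^2\le49(2\ln2)\kappa\le68\kappa .$$

*4) Conclusion.* Now (2) gives $b\,\mathbb Ek\le210\mu(\mathbb Ek+1)+O(\lambda)$, so $\mathbb Ek=O(\lambda/b)$. Stop the construction if it needs more than $\lambda/\sqrt{b\mu}$ hints. By Markov's inequality this happens with probability $o(1)$. The string $\pi$ then has $O(\lambda\sqrt{\mu/b}+\mu)=o(\lambda)$ bits. ∎

## V. Extension to Free-XOR Labels

Call an evaluator *weakly adaptive* if there is a constant $\varepsilon>0$ with the following property. For every $(\Gamma,y)$, the set of points that it may query, taken over all oracles, has size at most $2^{(1-\varepsilon)\lambda}$. Every non-adaptive evaluator qualifies, whether coordinated or not. So does one in which each query depends on the earlier answers only through a string of $0.99\lambda$ bits.

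In this section the labels are free-XOR labels, and we may assume $\ell\le2\lambda$. Number the rows $1,2,3,4$ in any order, with labels $y_1,\dots,y_4$. Put
$$\gamma=\ell-\theta\lambda .$$
Informally, $\gamma$ is what remains of the gate string after it has paid for one agreement.

### A. Weights of Views

A *view* is a random variable $Z$, determined by the labels, the coins and the oracle, that specifies a set $Q(Z)\subseteq O$. Its *weight* at a value $z$ is
$$\omega(z)=\Pr[Z=z\mid L]\;2^{|Q(z)|}=\Pr[Z=z\mid L,\ O\supseteq Q(z)]\le1 .$$
In the views below, $Q$ is the union of all the listed sets. We write $X\gtrsim Y$ if whp $X\ge2^{-o(\lambda)}Y$, where the $o(\lambda)$ term is deterministic.

**Lemma 7.** *Weights have the following properties.*

1. *Let $Z'$ consist of $Z$, a short string, and the transcript of a deterministic algorithm run on these and on $L$. Then $\omega(Z')\gtrsim\omega(Z)$.*
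2. *Let $Z$ be a function of $Z'$ and also of $Z''$, and suppose that whp $Q(Z')\cap Q(Z'')\subseteq Q(Z)$. Then $\omega(Z)\gtrsim\omega(Z')\omega(Z'')$.*
3. *Let $\mathcal A$ be a set of oracles determined by $(L,Z)$. Then whp either $O\notin\mathcal A$, or a uniform oracle containing $Q(Z)$ lies in $\mathcal A$ with probability at least $\omega(Z)/\lambda$.*

*Proof.* All probabilities are conditional on $L$.

1) Fix $z$ and the short string. The numbers $2^{|Q(z)|-|Q(z')|}$ sum to at most 1 over the possible outcomes $z'$ of the algorithm. So $\mathbb E[\omega(Z)/\omega(Z')]\le2^{o(\lambda)}$, and Markov's inequality applies.

2) Write $P(\cdot)$ for the probability of the realized value. Since $Z$ is a function of each of the other two views,
$$\mathbb E\left[\frac{P(Z')P(Z'')}{P(Z)P(Z',Z'')}\right]\le1 .$$
Also $P(Z',Z'')\le2^{-|Q(Z')\cup Q(Z'')|}$. Apply Markov's inequality and multiply by $2^{|Q(Z)|}$.

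3) The probability that $O\in\mathcal A$ while $\Pr[O\in\mathcal A\mid Z]<1/\lambda$ is at most $1/\lambda$. Moreover,
$$\Pr[O\in\mathcal A\mid O\supseteq Q(z)]\ge\omega(z)\Pr[O\in\mathcal A\mid Z=z].\qquad∎$$

We now extend the experiment in two steps, using only rows 1, 2 and 3.

*Step 1.* For each pair $r<s$, apply Lemma 6 to $T(y_r)$ and $T(y_s)$, obtaining $F_{rs}$. Row $r$ then runs the algorithm of Lemma 2 from $T(y_r)\cup F_{rs}$. It does so for the line and common reading of $r$ and $s$, and for its own value of that reading.

Let $U_r$ be the union of $T(y_r)$, the two sets $F$ that involve $r$, and the sets that row $r$ obtained from Lemma 2. It is small, and it is the transcript of an algorithm run on $\Gamma$, $y_r$ and short advice.

*Step 2.* For each pair $r<s$, apply Lemma 6 to $U_r$ and $U_s$, obtaining $E_{rs}$. Each of the rows $r$ and $s$ can compute $E_{rs}$ with short advice.

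Let $\Pi$ be all the advice from both steps. Let $\mathbf E=(E_{12},E_{13},E_{23})$, and let $E$ be the union of these three sets. From now on, $W$ and $M$ refer to this extended experiment. Define the views
$$Z_{rs}=(\Gamma,\Pi,\mathbf E,U_r,U_s),\qquad Z_1=(\Gamma,\Pi,\mathbf E,U_1),\qquad Z_0=(\Gamma,\Pi,\mathbf E).$$

**Lemma 8.** *We have $\omega(Z_{rs})\gtrsim2^{-\gamma}$, $\ \omega(Z_1)\gtrsim2^{-2\gamma}$ and $\omega(Z_0)\gtrsim2^{-3\gamma}$.*

*Proof.* Let $Z=(\Gamma,\Pi,U_r,U_s)$. Let $\mathcal E$ be the event that:

- rows $r$ and $s$ compute the same set $F_{rs}$, and it contains $T(y_r)\cap T(y_s)$;
- they agree on their common reading;
- row $r$ finds a certificate for it.

This event is determined by $(L,Z)$, and it holds whp.

Fix strings $\Gamma,\Pi$, and run the two rows' algorithms with uniform $L$ and $O$. Condition on $y_s$, on $T(y_s)$, and on the set $F$ computed by row $s$. Then $y_r$ is uniform on the line. Lemma 3 with $P=T(y_s)\cup F$ shows that $\mathcal E$ has probability at most $4\zeta$.

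The true probability of a value of $(L,Z)$ equals its probability in this computation multiplied by its weight. Summing over $\Gamma$ and $\Pi$ gives, for every $t>0$,
$$\Pr[\mathcal E\text{ and }\omega(Z)\le t]\le2^{\ell+|\Pi|}\cdot4\zeta\,t .$$
So $\omega(Z)\gtrsim2^{-\gamma}$. Each set in $\mathbf E$ can be computed from $\Pi$ and one of $U_r,U_s$. Part 1 of Lemma 7 now gives the first claim.

Whp $U_2\cap U_3\subseteq E$. So part 2 of Lemma 7, applied to $Z_{12}$ and $Z_{13}$, gives the second claim. Whp $U_1\cap(U_2\cup U_3)\subseteq E$, and applying it to $Z_1$ and $Z_{23}$ gives the third. ∎

### B. Queries Known to Three Rows

Let $D$ be data that include $\Gamma$ and are determined by the experiment. The *closure* for $D$ is the set $K$ built as follows [12], [13]. While some point outside $K$ has probability at least $\zeta$ of lying in $W$, given $D$ and the current $K$, query the first such point. The expected number of queries is at most $M/\zeta$, so whp it is at most $\lambda M/\zeta$. An adversary who knows $D$ can therefore compute $K$ whp.

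A *$K$-trial for $y$* runs $\mathrm{Ev}(\Gamma,y)$, answering from $K$ where possible and with fresh random bits elsewhere. It makes no oracle queries.

Consider any procedure that uses only $D$, $K$ and fresh coins to output at most $q$ points. It hits $W\setminus K$ with probability at most $q\zeta$. By Markov's inequality, whp
$$\Pr_{\text{fresh coins}}[\text{the procedure hits }W\setminus K]\le\lambda q\zeta.\tag{4}$$

Let $K_0$ be the closure for $D=\Gamma$. A point of $T(y_4)\cap E$ is queried by row 4 and can be found by two other rows. The next lemma shows that such points are public.

**Lemma 9.** *Suppose that one of the following holds:*

*(a) the evaluator is weakly adaptive with constant $\varepsilon$, and $\theta>1-\varepsilon/3$;*

*(b) $\ell\le(2\theta-\frac23-\eta)\lambda$ for a constant $\eta>0$.*

*Then whp $T(y_4)\cap E\subseteq K_0$.*

*Proof.* Suppose not. Pass to a subsequence of $\lambda$ and a pair $r<s$ for which the following event $\mathcal B$ has probability bounded away from zero: row 4 queries a point of $E\setminus K_0$, and the first such point $p$ lies in $E_{rs}$. Put $p=\bot$ outside $\mathcal B$, and let $R=(\Gamma,K_0,p)$. The assertions below hold on $\mathcal B$ outside an event of probability $o(1)$.

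*1) The point can be guessed from $y_4$.* In case (a), let $h(y)$ be the probability that a uniform element of the set of possible queries of $\mathrm{Ev}(\Gamma,y)$ equals $p$. Then $h(y_4)\ge t$, where $t=2^{-(1-\varepsilon)\lambda}$.

In case (b), let $h(y)$ be the probability that a $K_0$-trial for $y$ queries $p$. Add to $Z_0$ the position of $p$ in $E$ and the set $K_0$. By Lemmas 7 and 8, the resulting view has weight $\gtrsim2^{-3\gamma}$. Apply part 3 of Lemma 7 to the event that $\mathrm{Ev}(\Gamma,y_4)$ queries $p$ before any other point of $E\setminus K_0$. Up to that query, a run with a uniform oracle containing $E\cup K_0$ is a $K_0$-trial. So $h(y_4)\ge t$, where $t=2^{-3\gamma-o(\lambda)}$.

In both cases the set $\Lambda=\{y:h(y)\ge t\}$ is determined by $R$ and contains $y_4$.

*2) The set $\Lambda$ is large.* Each of the rows $r$ and $s$ can compute $K_0$. By trying all advice strings, each can also compute a small list of candidates for $R$.

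Let $\mathcal L_r$ be the line of rows $r$ and 4, and define $\mathcal L_s$ similarly. These two lines meet exactly at $y_4$. If row $s$ learns $\mathcal L_r$, it learns $y_4$ and hence $\Delta$. For each candidate for $R$, it can list all values of $\mathcal L_r$ with conditional probability at least $\zeta$. So authenticity forces the true value to satisfy $\Pr[\mathcal L_r\mid R]<\zeta$.

The same argument for row $r$, which knows $\mathcal L_r$, gives $\Pr[\mathcal L_s\mid R,\mathcal L_r]<\zeta$. Thus $\Pr[y_4\mid R]<\zeta^2$.

The probability that this inequality holds while $y_4\in\Lambda$ and $|\Lambda|<\zeta^{-2}/\lambda$ is at most $1/\lambda$. Hence $|\Lambda|\ge\zeta^{-2}/\lambda$.

*3) The point can be guessed without labels.* Choose $y$ uniformly in $\{0,1\}^{2\lambda}$ and run the procedure that defines $h(y)$. This uses only $\Gamma$ and $K_0$. It hits $p\in W\setminus K_0$ with probability at least $t\,2^{-2\lambda}\zeta^{-2}/\lambda$. By (4),
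$$t\le2^{-(3\theta-2)\lambda+o(\lambda)}.$$
In case (a) this gives $1-\varepsilon\ge3\theta-2$. In case (b) it gives $3\gamma\ge(3\theta-2)\lambda-o(\lambda)$, that is, $\ell\ge(2\theta-\frac23)\lambda-o(\lambda)$. Each conclusion contradicts the corresponding hypothesis. ∎

### C. Lower Bounds

**Lemma 10.** *If whp $T(y_4)\cap E\subseteq K_0$, then $\ell\ge(\frac32\theta-o(1))\lambda$.*

*Proof.* Let $\mathcal L$ and $g$ be the line and common reading of rows 1 and 4, and let $v=g(y_1)$. Let $K$ be the closure for $D=(\Gamma,\mathcal L)$, started from $K_0$. For $y\in\mathcal L$, let $h(y)$ be the probability that a $K$-trial for $y$ queries a point of $U_1\setminus K$ or gives the reading $v$.

We first show that $h(y_4)$ is large. By Lemmas 7 and 8, the view $(Z_1,K)$ has weight $\gtrsim2^{-2\gamma}$. Whp, the evaluation on $y_4$ avoids $E\setminus K$ and gives the reading $v$. By part 3 of Lemma 7, it does so with probability $\gtrsim2^{-2\gamma}$ under a uniform oracle containing $U_1\cup E\cup K$. Such a run coincides with a $K$-trial until it queries a point of $(U_1\cup E)\setminus K$. Therefore
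$$h(y_4)\gtrsim2^{-2\gamma}.\tag{5}$$

Next we bound the average of $h$ on $\mathcal L$. By (4), whp a trial for a uniform $y\in\mathcal L$ hits $U_1\setminus K$ with probability at most $\lambda q\zeta$. Whp it also gives the reading $v$ with probability at most $\zeta$. Otherwise an adversary who computes $K$ and performs $\lceil1/\zeta\rceil$ trials would contradict Lemma 1.

So whp at most $2^{(1-\theta)\lambda+2\gamma+o(\lambda)}$ elements of $\mathcal L$ satisfy the bound in (5).

Given the advice for $U_1$, row 1 can compute $U_1$ and $K$, and then the whole function $h$ without further queries. For each of the $2^{o(\lambda)}$ advice strings, it lists that many elements of $\mathcal L$ with the largest values of $h$. The union of the lists contains $y_4$ whp, and $y_4$ reveals $\Delta$. Authenticity therefore requires
$$(1-\theta)\lambda+2\gamma\ge(1-o(1))\lambda .$$
Substituting $\gamma=\ell-\theta\lambda$ proves the lemma. ∎

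**Theorem 11.** *Every secure free-XOR AND gate has $\ell\ge(\frac43-o(1))\lambda$. If its evaluator is weakly adaptive, then $\ell\ge(\frac32-o(1))\lambda$.*

*Proof.* For a weakly adaptive evaluator, Lemmas 9(a) and 10 apply for every $\theta$ close enough to 1. This gives the second claim.

For the first, suppose that $\ell\le(\frac43-2\eta)\lambda$ along a subsequence, where $\eta>0$. Choose $\theta>\max\{1-\eta/2,\ 8/9\}$. Along that subsequence Lemma 9(b) applies, and Lemma 10 gives $\ell\ge(\frac32\theta-o(1))\lambda$. Since $\frac32\theta>\frac43$, this is a contradiction. ∎

### D. Comparison of Bounds

Table I lists the leading terms of the bounds. It also shows which assumptions on the evaluator have been removed.

**Table I. Lengths of two-input garbled gates**

| Gate and labels | Construction | Lower bound of [9] (non-adaptive and coordinated) | Lower bound here |
|---|---|---|---|
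| AND, independent | $2\lambda$ [3], [4] | $2\lambda$ | $2\lambda$, every evaluator |
| XOR, independent | $\lambda$ [4] | $\lambda$ | $\lambda$, every evaluator |
| AND, free-XOR | $3\lambda/2$ [7] | $3\lambda/2$ | $3\lambda/2$ if weakly adaptive; $4\lambda/3$ for every evaluator |

The error terms in [9] are negligible, while ours are $o(\lambda)$. Our proofs also use the bound $2^{o(\lambda)}$ on the garbler's queries, which every efficient garbler satisfies, and security against $2^{\theta\lambda}$ queries for every $\theta<1$.

## VI. Concluding Remarks

For independent labels, we determined the optimal lengths of garbled two-input AND and XOR gates in the random oracle model, up to $o(\lambda)$ bits. Neither adaptive nor uncoordinated queries shorten them. For free-XOR labels, we showed that the scheme of Rosulek and Roy is asymptotically optimal among all schemes with weakly adaptive evaluators.

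We did not close the gap between $4\lambda/3$ and $3\lambda/2$ for arbitrary free-XOR evaluators. By Lemma 10, a scheme that beats $3\lambda/2$ by a constant factor must, with non-vanishing probability, create a query that three rows can find but that lies outside the public closure. Whether such queries can help is open. Our bounds also concern one gate with prescribed random input labels, and they do not address the amortized cost of garbling many gates together.
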